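\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Gaps between Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
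Using Vojta's height inequality, we prove that, for every $\epsilon>0$ and with finitely many exceptions, the largest entries $c\geq c'$ of two distinct Markov triples satisfy $c-c'>c^{1-\epsilon}$. We obtain a similar bound for every polynomial in $c$ and $c'$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Markov triple} is a solution of $a^2+b^2+c^2=3abc$ in integers $0<a\leq b\leq c$, and its largest entry $c$ is a \emph{Markov number}. We identify the triple with the point $(3a,3b,3c)$ of the affine surface
\begin{equation}\label{eq:X}
X:\quad x^2+y^2+z^2=xyz.
\end{equation}
Let $\Gamma$ be the group of automorphisms of $X$ generated by the permutations of the coordinates and by the involution $(x,y,z)\mapsto(x,y,xy-z)$. A \emph{twist curve} is the image, under an element of $\Gamma$, of a conic $X\cap\{x=t\}$ with $t\geq 3$ an integer. Our subject is the size of the difference $c-c'$ between the Markov numbers of two distinct triples.

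\begin{remark}\label{rk:sharp}
By a theorem of Zagier \cite{Za}, the number of triples with $c\leq T$ is asymptotic to a constant times $(\log T)^2$. The pigeonhole principle, applied to the numbers $\log c$, gives infinitely many pairs of distinct triples with $|c-c'|=O(c/\log c)$.
\end{remark}

In the opposite direction, the uniqueness conjecture of Frobenius \cite{Fr} (see \cite{Ai}) predicts that $c\neq c'$. Even if one grants it, there remains the question of whether the gaps between consecutive Markov numbers tend to infinity, and how fast.

We show that they do, and we find the correct exponent. For a non-zero polynomial $\Phi\in\Q[Z,Z']$, write $\|\Phi\|(c,c')$ for the largest of the numbers $c^ic'^j$ such that $Z^iZ'^j$ occurs in $\Phi$.

\begin{thm}\label{th:main}
Let $\epsilon>0$, and let $c,c'$ denote the largest entries of two distinct Markov triples.
\begin{enumerate}
\item With finitely many exceptions, $|c-c'|>\max(c,c')^{1-\epsilon}$.
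\item For every non-zero $\Phi\in\Q[Z,Z']$ there are a number $c_0$ and a finite union $\cT$ of twist curves such that
$$
|\Phi(c,c')|>\max(c,c')^{-\epsilon}\,\|\Phi\|(c,c')
$$
whenever $c,c'\geq c_0$ and at least one of the two triples is not on $\cT$.
\item Let $C\subset\A^2$ be an irreducible curve other than the diagonal and the horizontal and vertical lines. Then the triples for which $(c,c')\in C$ lie on finitely many twist curves.
\end{enumerate}
\end{thm}

By Remark~\ref{rk:sharp}, one cannot replace the bound in (1) by a constant multiple of $\max(c,c')$. Twist curves are needed in (2) and (3): the Fibonacci triples $(1,F_{2n-1},F_{2n+1})$ give infinitely many pairs of Markov numbers on the conic $Z^2+Z'^2-3ZZ'+1=0$.

The proof uses Vojta's height inequality, conjectured in \cite{Vo} and proved in the recent preprint \cite{OAI}. We take it as a black box, and need only the case of rational points over $\Q$ stated in Theorem~\ref{th:vojta}. A reader who prefers not to rely on \cite{OAI} should read our theorems as consequences of that statement. Part (1) implies that the uniqueness conjecture has at most finitely many exceptions. We do not prove the conjecture itself, and our exceptional sets are not effective.

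Vojta's inequality alone only places the offending pairs on some proper subvariety of $X\times X$, and the work consists in controlling all possible subvarieties. This is done in Theorems~\ref{th:indep} and \ref{th:ratio}. The first one says, roughly, that two sequences of triples, one of which has irrational limiting slope $\log a/\log b$, are algebraically independent unless they differ by a fixed element of $\Gamma$.

Earlier comparisons between Markov numbers concern special values or special pairs. Uniqueness is known, for instance, for prime powers (see \cite{Ba,Bu,Sch}), and monotonicity is known along certain directions in the Farey labelling (see \cite{RS}). We are not aware of an earlier bound tending to infinity for arbitrary pairs. Diophantine approximation was applied to Markov triples by Corvaja and Zannier \cite{CZ}, who studied their prime factors. Part (2) is modelled on Evertse's inequality for sums of $S$-units \cite{Ev}. Our limits of heights are an instance of the globally valued fields of \cite{GVF}, and the use of the Hodge index theorem on a tower of blow-ups is borrowed from surface dynamics, as in \cite{BFJ}.

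\subsection{Simple geodesics}
The modular torus is the quotient of the hyperbolic plane by the commutator subgroup of $\mathrm{PSL}_2(\Z)$. By a correspondence going back to Cohn \cite{Co}, its simple closed geodesics up to isometry are in bijection with Markov triples, and the length $\ell$ of a geodesic is given by $2\cosh(\ell/2)=3c$.

For hyperbolic surfaces defined by algebraic matrices, distinct lengths of closed geodesics are at least exponentially separated \cite{DJ}. Here the integrality of the traces gives a separation of order $e^{-\ell/2}$. Since $d\ell/dc\geq 2/c$ and $c\leq e^{\ell/2}$, Theorem~\ref{th:main}(1) gives a subexponential bound for simple geodesics.

\begin{thm}\label{th:geod}
Let $\epsilon>0$. With finitely many exceptions, two simple closed geodesics on the modular torus, of lengths $\ell\geq\ell'$, either are related by an isometry or satisfy $\ell-\ell'>e^{-\epsilon\ell}$.
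\end{thm}

\section{Preliminaries}

We write $\ov X\subset\PP^3$ for the closure of $X$, and $X^*=X\smallsetminus\{0\}$ for the smooth locus of $X$. A \emph{Markov point} is a point of $X$ with positive integer coordinates. Up to order it is of the form $(3a,3b,3c)$ for a Markov triple, and $a,b,c$ are pairwise coprime \cite{Ai}. The group $\Gamma$ preserves the set of Markov points; we call the images of a point under $\Gamma$ its \emph{translates}.

The form
\begin{equation}\label{eq:omega}
\omega=\frac{dx\wedge dy}{2z-xy}=\frac{dy\wedge dz}{2x-yz}=\frac{dz\wedge dx}{2y-zx}=-\dlog\frac xz\wedge\dlog\frac yz
\end{equation}
is regular and nowhere zero on $X^*$. The functions $2z-xy$ and $2y-zx$ have no common zero on $X^*$. Hence
$$
\tau=\frac{dy}{2z-xy}\equiv-\frac{dz}{2y-zx}\pmod{dx}
$$
is a regular relative form for $x:X^*\to\A^1$.

Given $(t,y_0,y_1)\in X$ with $t\neq 0,\pm2$, we define $\lambda,u,\ov u$ by
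$$
\lambda+\lambda^{-1}=t,\qquad y_0=u+\ov u,\qquad y_1=\lambda u+\lambda^{-1}\ov u .
$$
A direct computation gives
\begin{equation}\label{eq:u}
u\ov u=\frac{t^2}{t^2-4},\qquad\qquad \tau\equiv\frac{\dlog u}{\lambda-\lambda^{-1}}\pmod{dt}.
\end{equation}
For a Markov point we take $\lambda>1$; then $u$ and $\ov u$ are positive, and conjugate in the quadratic field $\Q(\lambda)$. Passing to the translate $(t,y_1,ty_1-y_0)$ multiplies $u$ by $\lambda$.

We begin with two elementary lemmas.

\begin{lemma}\label{lm:geom}
Let $k$ be a field of characteristic zero.
\begin{enumerate}[(a)]
\item Every unit of $\cO(X_k)$ is constant.
\item If $-1$ is not a square in $k$, then $\cO(X_k)$ is factorial.
\item $X^*(\C)$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Projection from the origin identifies $U=X\cap\{xyz\neq0\}$ with the complement in $\PP^2$ of the nodal curve $xyz(x^2+y^2+z^2)=0$. So $\cO(U_k)$ is factorial, and its units modulo constants are freely generated by $x/z$, $y/z$, $xy/z$, or equivalently by $x,y,z$. This gives (a). If $-1$ is not a square, then $x,y,z$ are prime in $\cO(X_k)$, and (b) follows from Nagata's criterion.

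The group $\pi_1(U(\C))$ is abelian by \cite{De}. It is therefore $\Z^3$, with a basis given by small loops around one line in each of $\{x=0\}$, $\{y=0\}$, $\{z=0\}$. It surjects onto $\pi_1(X^*(\C))$, where these loops are trivial.
\end{proof}

\begin{lemma}\label{lm:arith}
\leavevmode
\begin{enumerate}[(a)]
\item Let $t,t'\geq3$ and $i,j\geq1$ be integers. If $\bigl(\frac{t^2}{t^2-4}\bigr)^i=\bigl(\frac{t'^2}{t'^2-4}\bigr)^j$, then $t=t'$ and $i=j$.
\item Let $(t,y_0,y_1)$ and $(t,y_0',y_1')$ be Markov points, with parameters $u$ and $u'$. Let $d\geq1$ be an integer with $4d^2<t+2$. If $d\cdot u/u'$ is an algebraic integer, then $u/u'$ is a power of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In lowest terms, the numerator and the denominator of $t^2/(t^2-4)$ differ by $1$ or $4$. Two positive $e$-th powers with $e\geq2$ never differ by $1$ or $4$. So this fraction is not a proper power in $\Q$, and (a) follows.

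For (b), set $\xi=u/u'$; it is positive, with conjugate $\xi^{-1}$. Replacing the first point by a translate, we can assume $\lambda^{-1/2}\leq\xi\leq\lambda^{1/2}$. Write $t=3a$, $y_i=3b_i$ and $y_i'=3b_i'$. By \eqref{eq:u},
$$
\xi-\xi^{-1}=s(\lambda-\lambda^{-1}),\qquad s=\frac{b_0'b_1-b_0b_1'}{a^2}.
$$
Hence $d^2s^2(t^2-4)\in\Z$. An odd prime dividing $a$ does not divide $t^2-4$, so the denominator of $ds$ is a power of $2$. If $a$ is even, then the $b_i$ and $b_i'$ are odd, and $a(3b_0b_1-a)=b_0^2+b_1^2\equiv2\pmod 4$. In that case $4\nmid a$, and $b_0'b_1-b_0b_1'$ is even. In all cases $2ds\in\Z$. On the other hand
$$
|s|\leq(\lambda^{1/2}+\lambda^{-1/2})^{-1}=(t+2)^{-1/2}<1/(2d).
$$
Thus $s=0$ and $\xi=1$.
\end{proof}

We shall use the next three theorems. In the first, $h$ denotes logarithmic heights, and $m_\infty(D,\cdot)$ is a Weil function for $D$ at the real place.

\begin{thm}[{\cite[Theorem A]{OAI}; see \cite[Conjecture 3.4.3]{Vo}}]\label{th:vojta}
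Let $V$ be a smooth projective variety over $\Q$, let $D$ be a simple normal crossings divisor and $A$ an ample divisor on $V$, and let $\epsilon>0$. Then
$$
m_\infty(D,p)+h_{K_V}(p)\leq\epsilon\, h_A(p)+O(1)
$$
for all $p\in V(\Q)$ outside a proper closed subset of $V$.
\end{thm}

\begin{thm}[\cite{Ka}]\label{th:kawamata}
Let $V\to W$ be a dominant morphism of smooth complex varieties whose general fibre is an irreducible curve $C$. Then the logarithmic Kodaira dimensions satisfy $\ov\kappa(V)\geq\ov\kappa(W)+\ov\kappa(C)$.
\end{thm}

\begin{thm}[\cite{EH}; see also \cite{CL}]\label{th:aut}
Every automorphism of $X_\C$ is an element of $\Gamma$ followed by an even number of sign changes of the coordinates.
\end{thm}

From now on we fix two sequences of Markov points $P_n=(x_n,y_n,z_n)$ and $P_n'=(x_n',y_n',z_n')$, with coordinates in increasing order, such that
$$
h_n:=\log\max(z_n,z_n')\to\infty .
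$$
Limits in $n$, and the words ``almost all $n$'', refer to a fixed non-principal ultrafilter. The sequences define two points $P=(x,y,z)$ and $P'=(x',y',z')$ of $X$ over the ultrapower ${}^*\Q\subset{}^*\R$. Let $\cK$ be the field generated by their coordinates. For $f=(f_n)\in\cK$ we set
$$
\deg f=\lim\frac{\log|f_n|}{h_n},\qquad\qquad\hgt f=\lim\frac{h(f_n)}{h_n},
$$
with $\deg0=-\infty$. The first formula also applies to the elements of ${}^*\R$ algebraic over $\cK$, and $-\deg$ is a real valuation. If the $f_n$ are non-zero integers, then $\hgt f=\deg f$. By the usual inequalities for heights,
$$
k:=\{f\in\cK:\ \hgt f=0\}
$$
is a subfield, algebraically closed in $\cK$, and non-zero elements algebraic over $k$ have degree $0$. The field $k$ is finitely generated, so it embeds in $\C$, and $-1$ is not a square in $k$. All differentials will be taken over $k$.

Let $k\subset L\subset\cK$. A \emph{model} of $L$ is a smooth projective $k$-variety $S$ with function field $L$; it is geometrically integral. Write $S$ as the generic fibre of a morphism $V\to W$ of projective $\Q$-varieties, with $V$ smooth. The inclusion $L\subset{}^*\Q$ gives points $p_n\in V(\Q)$ of height $O(h_n)$, and almost all of them avoid any given proper closed subset.

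For a divisor $E$ on $V$, let $m(E)=\lim m_\infty(E,p_n)/h_n$. Define $N(E)$ in the same way, using the sum of the Weil functions at all the primes, and set $\hgt(E)=m(E)+N(E)$. Both $m$ and $N$ are non-negative on effective divisors. They vanish on prime divisors which do not dominate $W$, because such a divisor is contained in the pull-back of an effective ample divisor of $W$, which has height $o(h_n)$. So $m$, $N$ and $\hgt$ are defined on the divisors of $S$. They are compatible with pull-back under dominant morphisms of models, and
\begin{equation}\label{eq:product}
N(\dv f)=\deg f=-m(\dv f)\qquad(f\in L^\times).
\end{equation}
If $f:S\to\PP^1$ is a non-constant morphism, then $\hgt(f^*0)=\hgt f$ and $m(f^*0)=\max(0,-\deg f)$. Finally, $\hgt(E)$ depends only on the numerical class of $E$: if $E\equiv0$ and $A$ is ample, then $A+jE$ is ample, hence $\hgt(A+jE)\geq0$, for all $j\in\Z$.

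A model $S$ of a field containing $k(P)$ is \emph{good} if $P$ defines a morphism $S\to\ov X_k$, and the complement $D$ of $S^\circ:=P^{-1}(X^*_k)$ is a simple normal crossings divisor. For models of $\cK$ we impose this for $P$ and $P'$ together, so that $S^\circ$ is the preimage of $X_k^*\times X_k^*$. Good models exist by resolution of singularities. The coordinates of a Markov point are integers with greatest common divisor $3$. Hence $N$ vanishes on divisors lying over infinity or over the origin, and
\begin{equation}\label{eq:ND}
N(D)=0.
\end{equation}

A rational $r$-canonical form on $L$ is \emph{logarithmic} if its poles have order at most $r$ on every model. This can be tested after a finite extension of $L$, and it holds for top forms of type $\dlog f_1\wedge\dots\wedge\dlog f_d$.

\begin{lemma}\label{lm:vojta}
Let $S$ be a model of $L$.
\begin{enumerate}[(a)]
\item If $\eta\neq0$ is a logarithmic $r$-canonical form, then $N(\dv\eta)\leq0$.
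\item If $D$ is a simple normal crossings divisor with $N(D)=0$, then $h^0(r(K_S+D))\leq1$ for all $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be any simple normal crossings divisor on $S$. We can choose $V$ so that the closure of $D$ has simple normal crossings. Applying Theorem~\ref{th:vojta} to the $p_n$ and letting $\epsilon\to0$, we get
\begin{equation}\label{eq:V}
m(D)+\hgt(K_S)\leq0 .
\end{equation}
Passing to a higher model does not decrease $N(\dv\eta)$. So in (a) we can assume that $\dv\eta+rD\geq0$ for such a $D$. Then
$$
N(\dv\eta)=r\hgt(K_S)-m(\dv\eta)\leq r\hgt(K_S)+r\,m(D)\leq0 .
$$
In (b), the ratio $f$ of two non-zero sections satisfies $\hgt f\leq r\hgt(K_S+D)\leq0$ by \eqref{eq:V}. Hence $f\in k$.
\end{proof}

Assume now that $\deg z>0$. The coordinates of every translate of $P$ are positive, so by \eqref{eq:X} their degrees are, in some order, $\alpha,\beta,\alpha+\beta$ with $\alpha,\beta\geq0$. The involution changing a coordinate of largest degree will be called a \emph{descent}. As $xy-z=(x^2+y^2)/z$, it replaces $\alpha+\beta$ by $|\alpha-\beta|$. Thus successive descents run the Euclidean algorithm on $(\deg x,\deg y)$.

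\begin{defi}
We say that $P$ has \emph{rational slope} if $\deg x$ and $\deg y$ are linearly dependent over $\Q$, and \emph{irrational slope} otherwise. The same terms apply to $P'$ when $\deg z'>0$.
\end{defi}

\begin{lemma}\label{lm:irr}
Let $P$ have irrational slope.
\begin{enumerate}[(a)]
\item $k(P)$ is the function field of $X_k$.
\item The coordinates of the translates of $P$ have positive degree, and these degrees can be arbitrarily small.
\item If $P'$ is a translate of $P$ and $\deg z'/\deg z\in\Q$, then $P'=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct monomials in $x,y$ have distinct degrees, which gives (a). Part (b) follows from the Euclidean algorithm.

For (c), note that any two of the three degrees of a translate form a basis of the lattice $\Z\deg x+\Z\deg y$. So $\deg z$ and $\deg z'$ are positive, primitive and proportional, hence equal. Then $\deg x'\equiv\pm\deg x$ modulo $\deg z$, and therefore $P$ and $P'$ have the same three degrees.

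Up to order, $P'$ is obtained from $P$ by a reduced word in the three involutions which change one coordinate. If a step is not a descent, the new coordinate has the largest degree, so the next step is not a descent either. Hence $P$ and $P'$ reach the same point, up to order, after some descents. The two numbers of descents agree, because the largest degree drops at each step and the two sequences of degrees coincide. Finally, the three degrees are always distinct, so a point is determined up to order by its degrees and by its descent. Thus $P'=P$.
\end{proof}

\begin{lemma}\label{lm:rat}
Let $P$ have rational slope. Then it has a translate $(t,y_0,y_1)$ with $t\in k$ and $\deg u>0$, and $z$ is a Laurent polynomial in $u$ over $k(\lambda)$ of the form
\begin{equation}\label{eq:lead}
z=\lambda^pu^q+(\text{lower powers of }u),\qquad 0<p\leq q .
\end{equation}
The point $P$ is determined by $(t,y_0,y_1)$ and $p/q$.
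\end{lemma}

\begin{proof}
If $\deg x=0$, take $(t,y_0,y_1)=P$. Otherwise descend until a coordinate $t$ of degree $0$ appears, and order the other two so that $y_0\leq y_1$. In both cases $t\in k$, so $\lambda$ and $u\ov u$ have degree $0$. From $y_0\leq y_1$ we get $\lambda u\geq\ov u$, hence $\deg u=\deg y_0>0$.

Label a Laurent polynomial with leading term $\lambda^pu^q$ by $p/q$. Then $y_0$ and $y_1$ have labels $0/1$ and $1/1$. On the way back from $(t,y_0,y_1)$ to $P$, each new coordinate is the product of the other two minus an element of smaller degree. So its label is the mediant of their labels. These steps form the path leading to $p/q$ in the Stern--Brocot tree, and this path is determined by $p/q$.
\end{proof}

We attach to $P$ a non-zero form $\omega_P$ of top degree on $k(P)$. For irrational slope, $\omega_P$ is the pull-back of $\omega$. For rational slope, $k(P)$ has transcendence degree $1$ over $k$, and $\omega_P=\dlog u/(\lambda-\lambda^{-1})$ is the pull-back of $\tau$ by $(t,y_0,y_1)$. In both cases $\omega_P$ is logarithmic, and it is regular on $S^\circ$ for every good model $S$. The data attached to $P'$ will be denoted by $\omega_{P'},t',\lambda',u',p',q'$.

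\section{Independence}

Throughout this section $P$ has irrational slope, and we set $F=k(P)$. The first result does not use Vojta's inequality. Its point is that, in a cover of $X$, \emph{every} component over a given curve has positive counting function.

\begin{prop}\label{pr:positive}
Let $L\subset\cK$ be a finite extension of $F$, and let $S$ be a model of $L$ on which $P$ defines a morphism $\pi:S\to\ov X_k$. Let $E\subset S$ be a prime divisor such that $\pi(E)$ meets $X_k$. Then $N(E)=0$ if $\pi(E)$ is a point, and $N(E)>0$ if $\pi(E)$ is a curve.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:irr} there are translates of $P$ whose first coordinates $t_s$ satisfy $0<\epsilon_s:=\hgt t_s\to0$ as $s\to\infty$. Each $t_s$ is regular on $X_k$. Blowing up points over infinity, we get a model $S_s\to S$ on which $t_s$ is a morphism to $\PP^1$. Let $M_s$ be the class of a fibre. It is nef, $M_s^2=0$ and $\hgt(M_s)=\epsilon_s$. We use the same symbol for a divisor on $S$ and for its pull-back to $S_s$.

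Fix an ample divisor $A$ on $S$, and set $a_s=(A\cdot M_s)\geq1$. We claim that, for every divisor $G$ on $S$,
\begin{equation}\label{eq:limit}
\hgt(G)=\lim_{s\to\infty}\frac{\hgt(A)}{a_s}\,(G\cdot M_s).
\end{equation}
The linear form $\hgt$ on $N^1(S_s)_\R$ is the intersection with a class $\gamma_s$. This class is nef, hence $\gamma_s^2\geq0$. The numbers $r_s=(G\cdot M_s)/a_s$ are bounded, because $jA\pm G$ is ample for some $j$. The classes
$$
\gamma_s'=\gamma_s-\frac{\epsilon_s}{a_s}A,\qquad\qquad G_s=G-r_sA
$$
are orthogonal to $M_s$. Moreover $G_s^2$ and $(A\cdot G_s)$ are bounded, and $(\gamma_s')^2\geq-2\epsilon_s\hgt(A)$. By the Hodge index theorem, the intersection form is negative semidefinite on $M_s^\perp$. The Cauchy--Schwarz inequality now gives
$$
(\gamma_s'\cdot G_s)=\hgt(G)-r_s\hgt(A)-\frac{\epsilon_s}{a_s}(A\cdot G_s)\longrightarrow0,
$$
and \eqref{eq:limit} follows.

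If $\pi(E)$ is a point, then $(E\cdot M_s)=0$ for all $s$. So $\hgt(E)=0$, and hence $N(E)=0$.

Suppose that $B=\pi(E)\cap X_k$ is a curve. By Lemma~\ref{lm:geom}, it is the divisor of some $f\in\cO(X_k)$. Blowing up over infinity does not change $N(E)$, so we can assume that $f$ is a morphism on $S$. The poles of $f$ lie over infinity, hence $\deg f\geq0$ by \eqref{eq:product}. Therefore $m(E)\leq m(f^*0)=0$, and $N(E)=\hgt(E)$.

Let $d_s$ be the degree of $t_s$ on $B$, with $d_s=0$ if $t_s$ is constant on $B$. The generic fibre $T$ of $t_s:X_k\to\A^1$ is a smooth conic minus a single closed point, because $t_s^2-4$ is not a square in $k(t_s)$. As $f$ is regular and non-zero on $T$, it cannot vanish at that point. So the degree of $f$ on $T$ is the number of its zeros in $T$, which is $d_s$. We obtain
$$
(f^*0\cdot M_s)=[L:F]\,d_s\leq[L:F]\,(E\cdot M_s).
$$
By \eqref{eq:limit}, we have $[L:F]\hgt(E)\geq\hgt f$. The right side is positive, as $f\notin k$.
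\end{proof}

\begin{prop}\label{pr:closed}
The field $F$ is algebraically closed in $\cK$. If $f\in F$ and the $f_n$ are integers, then $f\in\cO(X_k)$.
\end{prop}

\begin{proof}
Let $L\subset\cK$ be finite over $F$, and let $S$ be a good model of $L$. The form $\omega_P$ is logarithmic, and regular on $S^\circ$. By \eqref{eq:ND} and Lemma~\ref{lm:vojta}(a), it does not vanish along any prime divisor $E$ with $N(E)>0$. By Proposition~\ref{pr:positive}, the extension $L/F$ is then unramified over every curve of $X_k$. By purity, the normalization of $X_k^*$ in $L$ is \'etale over $X_k^*$. It is geometrically connected, so Lemma~\ref{lm:geom}(c) gives $L=F$.

If the $f_n$ are integers, then $N(f^*\infty)=0$ on a model where $f$ is a morphism. By Proposition~\ref{pr:positive}, $f$ has no pole along a curve of the normal surface $X_k$.
\end{proof}

We say that $P$ and $P'$ are \emph{independent} if the fields $k(P)$ and $k(P')$ are algebraically independent over $k$.

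\begin{thm}\label{th:indep}
Let $P$ have irrational slope, and let $\deg z'>0$. Then either $P$ and $P'$ are independent, or $P'$ is a translate of $P$.
\end{thm}

\begin{proof}
Assume that $P$ and $P'$ are not independent. Then either $\cK$ is algebraic over $F$, or it has transcendence degree $1$ over $F$ and $P'$ has irrational slope.

Suppose first that $\cK$ is algebraic over $F$. By Proposition~\ref{pr:closed}, we have $\cK=F$, and the coordinates of $P'$ lie in $\cO(X_k)$. If $P'$ had rational slope, then $u'$ would be a unit of $\cO(X_{k(\lambda')})$ by \eqref{eq:u}. By Lemma~\ref{lm:geom}(a) it would be algebraic over $k$, which contradicts $\deg u'>0$. So $P'$ has irrational slope. By symmetry, the coordinates of $P$ are polynomials in those of $P'$. Hence $P'$ is the image of $P$ under an automorphism of $X_k$. As all the coordinates are positive, Theorem~\ref{th:aut} shows that $P'$ is a translate of $P$.

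It remains to exclude the second possibility. Let $Y$ be a good model of $\cK$, and let $C$ be the generic fibre of $P:Y^\circ\to X_k^*$. It is a smooth curve over $F$. It is geometrically irreducible by Proposition~\ref{pr:closed}, and affine because $P'$ is not constant on it. We have $\ov\kappa(X^*)\geq0$ by \eqref{eq:omega}, and $\ov\kappa(Y^\circ)\leq0$ by Lemma~\ref{lm:vojta}(b). Theorem~\ref{th:kawamata} gives $\ov\kappa(C)\leq0$. Thus $C$ has genus $0$ and at most two geometric points at infinity. We distinguish two cases.

\smallskip
\emph{Case 1: $C$ has only one closed point at infinity.} Choose a translate $(t,y_0,y_1)$ of $P'$ whose pole orders $d_1\leq d_2\leq d_3$ at this point have minimal sum. Suppose $d_1>0$. Equation \eqref{eq:X} gives $d_1+d_2+d_3\leq2d_3$, so $d_2<d_3$. Then $ty_0-y_1=(t^2+y_0^2)/y_1$ has pole order less than $d_3$, against minimality. Hence $d_1=0$, that is, $t\in F$.

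Let $\tau'$ be the pull-back of $\tau$ by $(t,y_0,y_1)$, and let $u$ be the parameter of this point. As $\omega_P\wedge dt=0$, the form $\omega_P\wedge\tau'$ is well defined, non-zero, and regular on $Y^\circ$. By \eqref{eq:u}, the form
$$
\eta=(t^2-4)(\omega_P\wedge\tau')^{\otimes2}=(\omega_P\wedge\dlog u)^{\otimes2}
$$
is logarithmic. But \eqref{eq:product}, \eqref{eq:ND} and Lemma~\ref{lm:irr}(b) give
$$
N(\dv\eta)\geq\deg(t^2-4)=2\deg t>0,
$$
which contradicts Lemma~\ref{lm:vojta}(a).

\smallskip
\emph{Case 2: $C\cong\G_{m,F}$.} Let $w$ be a coordinate on $C$, and let $\partial=w\,\partial/\partial w$, an $F$-derivation of $\cK=F(w)$. Set $\alpha=x'/z'$ and $\beta=y'/z'$. By \eqref{eq:omega}, the contraction of $\omega_{P'}$ with $\partial$ is
$$
\theta=\frac{\partial\beta}{\beta}\dlog\alpha-\frac{\partial\alpha}{\alpha}\dlog\beta .
$$
It lies in $\cK\otimes_F\Omega^1_{F/k}$, and its coefficients in a basis of $\Omega^1_{F/k}$ are regular on $C$. Expand $\alpha=\alpha_0w^i(1+O(w))$ and $\beta=\beta_0w^j(1+O(w))$. Then $\theta=\dlog\varphi+O(w)$, where $\varphi=\alpha_0^j\beta_0^{-i}\in F^\times$. In the same way, the coefficients are regular at $w=\infty$. So they are constant, and
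$$
\theta=\dlog\varphi .
$$
We will show that $\varphi$ is a unit on $X_k$.

Consider the logarithmic form $\eta=\omega_P\wedge\dlog w$. We claim that it is regular on $Y^\circ$. This is clear along the divisors dominating $X_k$. Let $E$ be any other prime divisor meeting $Y^\circ$. Choose \'etale coordinates $f_1,f_2$ on $X_k^*$ at the generic point of the image of $E$, with $f_1$ vanishing there. Up to a unit, we have
\begin{equation}\label{eq:eta}
\eta=f_1f_2\,\dlog f_1\wedge\dlog f_2\wedge\dlog w ,
\end{equation}
hence $\ord_E\eta\geq\ord_Ef_1-1\geq0$, as claimed. By \eqref{eq:ND} and Lemma~\ref{lm:vojta}(a), it follows that $\ord_E\eta=0$ whenever $N(E)>0$.

Now let $B=\dv f$ be an integral curve in $X_k$. Proposition~\ref{pr:positive}, applied to a model of $F$, gives $\deg f>0$. So there is a prime divisor $E\subset Y$ with $\ord_Ef>0$ and $N(E)>0$. By \eqref{eq:ND} it meets $Y^\circ$. It does not lie over a point of $X_k$: otherwise its pull-back to a higher model would be supported on the pull-back of a contracted divisor on a model of $F$, and such a divisor has $N=0$ by Proposition~\ref{pr:positive}. Hence $E$ dominates $B$.

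In \eqref{eq:eta} take $f_1=f$, and take for $f_2$ a unit along $B$. From $\ord_E\eta=0$ we get $\ord_Ef=1$. Setting $w_1=wf^{-\ord_Ew}$, we also get that the residue $\dlog f_2\wedge\dlog w_1|_E$ is non-zero. So the restriction of $w_1$ to $E$ is transcendental over $k(B)$. This means that $\ord_E$ is the Gauss extension of $\ord_B$ to $F(w_1)$. Therefore $\partial=w_1\,\partial/\partial w_1$ preserves the local ring of $E$. As $\omega_{P'}$ is regular along $E$, so is $\theta=\dlog\varphi$. Hence $\ord_B\varphi=\ord_E\varphi=0$.

This holds for all $B$, so $\varphi$ is a unit, and $\theta=0$ by Lemma~\ref{lm:geom}(a). But $P'$ has irrational slope, so $\alpha$ and $\beta$ are algebraically independent generators of $k(P')$. Hence $\partial\alpha=\partial\beta=0$, and $\partial$ vanishes on $F(P')=\cK$. This is a contradiction.
\end{proof}

\section{Gaps}

We now ask when a ratio $z^i/z'^j$ can be very close to a constant. In the next two statements we assume that $\deg z>0$ and $\deg z'>0$, and that
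\begin{equation}\label{eq:close}
\deg(g-r)<0,\qquad\qquad g=z^i/z'^j,
\end{equation}
where $i,j$ are positive integers and $r$ is a positive real algebraic number. In particular $\deg g=0$, that is, $i\deg z=j\deg z'$.

\begin{prop}\label{pr:dependent}
The points $P$ and $P'$ are not independent.
\end{prop}

\begin{proof}
Suppose they are. Then $\omega_P\wedge\omega_{P'}$ is a non-zero top form on $\cK$, regular on $Y^\circ$ for a good model $Y$.

Set $\sigma=\dlog y$ if $P$ has irrational slope, and $\sigma=1$ otherwise. Then $\dlog z\wedge\sigma=\psi\,\omega_P$, where in the two cases
$$
\psi=1-\frac{2x}{yz},\qquad\qquad\psi=(\lambda-\lambda^{-1})\,\frac uz\,\frac{dz}{du}.
$$
In both cases $\deg\psi=0$; in the second this follows from \eqref{eq:lead}.

Let $Q$ be the minimal polynomial of $r$ over $\Q$. As $g$ is transcendental, $Q(g)\neq0$. By \eqref{eq:close}, we have $\deg Q(g)<0$ and $\deg(g\,Q'(g))=0$. Since $dz'\wedge\omega_{P'}=0$, the logarithmic form
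$$
\eta=\dlog Q(g)\wedge\sigma\wedge\omega_{P'}=\frac{i\,g\,Q'(g)\,\psi}{Q(g)}\;\omega_P\wedge\omega_{P'}
$$
satisfies $N(\dv\eta)\geq-\deg Q(g)>0$. This contradicts Lemma~\ref{lm:vojta}(a).
\end{proof}

\begin{thm}\label{th:ratio}
If $P\neq P'$, then $r\neq1$, and there are two twist curves containing $P_n$ and $P_n'$, respectively, for almost all $n$.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:dependent}, the two points are not independent. If one of them had irrational slope, then by Theorem~\ref{th:indep} they would be translates of each other, and Lemma~\ref{lm:irr}(c) would give $P=P'$. So both have rational slope, and $\cK$ has transcendence degree $1$ over $k$.

On a good model $Y$, the forms $\omega_P$ and $\omega_{P'}$ are sections of $K_Y+D$. By Lemma~\ref{lm:vojta}(b) they are proportional over $k$. So the ratio of $\dlog u$ and $\dlog u'$ is algebraic over $k$, and comparing residues we see that it is rational. Thus some non-trivial monomial in $u$ and $u'$ is algebraic over $k$. It has degree $0$, and every monomial of degree $0$ is a rational power of it. In particular
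$$
\kappa=(\lambda^pu^q)^i/(\lambda'^{p'}u'^{q'})^j
$$
is algebraic over $k$. By \eqref{eq:lead} and \eqref{eq:close}, we have $\deg(\kappa-r)<0$. Hence $\kappa=r$, that is,
\begin{equation}\label{eq:exact}
(\lambda_n^pu_n^q)^i=r\,(\lambda_n'^{p'}u_n'^{q'})^j\qquad\text{for almost all }n.
\end{equation}

For a non-zero algebraic number, let $\nu$ be the geometric mean of the absolute values of its conjugates; this is a multiplicative function. From \eqref{eq:u} and \eqref{eq:exact} we get
\begin{equation}\label{eq:norm}
\Bigl(\frac{t_n^2}{t_n^2-4}\Bigr)^{iq}=\nu(r)^2\,\Bigl(\frac{t_n'^2}{t_n'^2-4}\Bigr)^{jq'}.
\end{equation}
So either $t_n$ and $t_n'$ are both constant for almost all $n$, or both tend to infinity. In the first case the points lie on two fixed twist curves. By contradiction, assume that $r=1$ or that $t_n,t_n'\to\infty$.

Under either assumption $\nu(r)=1$; under the second, this follows by taking the limit in \eqref{eq:norm}. Lemma~\ref{lm:arith}(a) then gives $t_n=t_n'$ and $iq=jq'$. Call this last integer $e$. Now \eqref{eq:exact} reads
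$$
(u_n/u_n')^e=r\,\lambda_n^{jp'-ip}.
$$
Let $d$ be the least positive integer such that $dr$ is an algebraic integer. Then $d\cdot u_n/u_n'$ is an algebraic integer. Under either assumption $4d^2<t_n+2$ for almost all $n$. By Lemma~\ref{lm:arith}(b), we get $u_n/u_n'=\lambda_n^{l_n}$ with $l_n\in\Z$, and so
$$
r=\lambda_n^{\,el_n+ip-jp'} .
$$
Since $r=1$ or $\lambda_n\to\infty$, the exponent is zero for almost all $n$. Dividing it by $e$, we find
$$
l_n+\frac pq-\frac{p'}{q'}=0 .
$$
Both fractions lie in $(0,1]$, hence $l_n=0$ and $p/q=p'/q'$. So $(t,y_0,y_1)=(t',y_0',y_1')$, and Lemma~\ref{lm:rat} gives $P=P'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If (1) fails, take for $(P_n,P_n')$ infinitely many exceptions. Then $\deg z=\deg z'=1$ and $\deg(z/z'-1)\leq-\epsilon$. This contradicts Theorem~\ref{th:ratio}.

Suppose that (2) fails, and enumerate the twist curves. We can choose pairs $P_n\neq P_n'$ violating the inequality, with $z_n,z_n'\geq n$, and not both on the union of the first $n$ twist curves. After rescaling the variables of $\Phi$ by $3$, we have
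\begin{equation}\label{eq:cancel}
\deg\Phi(z,z')<\mu,
\end{equation}
where $\mu$ is the largest degree of a monomial of $\Phi$ evaluated at $(z,z')$.

If $\deg z=0$, then $z\in k$, and $z$ is transcendental over $\Q$. So $\Phi(z,Z')\in k[Z']$ has the same degree in $Z'$ as $\Phi$, and $\deg\Phi(z,z')=\mu$, against \eqref{eq:cancel}. Hence $\deg z>0$, and likewise $\deg z'>0$.

By \eqref{eq:cancel}, at least two monomials have degree $\mu$. So $i\deg z=j\deg z'$ for some coprime positive integers $i,j$. With $g=z^i/z'^j$, the sum of the terms of degree $\mu$ is a monomial times $\Psi(g)$, where $\Psi$ is a polynomial over $\Q$ with $\Psi(0)\neq0$. By \eqref{eq:cancel}, we have $\deg\Psi(g)<0$. Hence the positive numbers $g_n$ converge to a root $r>0$ of $\Psi$, and $\deg(g-r)<0$. By Theorem~\ref{th:ratio}, almost all $P_n$ and $P_n'$ lie on two fixed twist curves. This contradicts the choice of the pairs.

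For (3), we can assume that $C$ has infinitely many rational points, so that it is defined by some $\Phi\in\Q[Z,Z']$. Let $c_0$ and $\cT$ be as in (2). Only finitely many pairs of triples with $(c,c')\in C$ have $\min(c,c')<c_0$, and every triple lies on some twist curve. For all the other pairs, both triples lie on $\cT$.
\end{proof}

\begin{remark}
Vojta's inequality enters only through Lemma~\ref{lm:vojta}. We apply it to varieties which depend on a hypothetical infinite sequence of exceptions. For this reason the proof gives no bound for the size of the exceptions.
\end{remark}

There is still room between Theorem~\ref{th:main}(1) and Remark~\ref{rk:sharp}, which leads to the first of two questions.

\begin{question}
Is there a constant $A$ such that $c-c'>c/(\log c)^A$ for all but finitely many pairs of distinct Markov triples with $c\geq c'$?
\end{question}

Proposition~\ref{pr:positive} rests on the Hodge index theorem for surfaces, and our argument does not extend directly to three or more triples.

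\begin{question}
Which irreducible subvarieties of $X^n$, for $n\geq3$, contain a Zariski dense set of $n$-tuples of Markov points?
\end{question}

\end{document}
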